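# Self-binding at every size and cohesive energy of antiparallel dipolar mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that two condensates with opposite dipoles form crystals of a few tens of droplets that survive without a transversal trap. We prove three results for the three-dimensional extended Gross-Pitaevskii energy, with no upper limit on the atom number. First, below the sublimation frequency, a balanced mixture with equal intra-component interactions has a self-bound ground state at every sufficiently large size, stable against all fission and evaporation. Second, for equal or unequal interactions, the cohesive energy is extensive in a weak axial trap. We obtain its exact leading term, which has a cusp at equal populations. Third, when the scattering lengths approach the dipolar length, there is a range of trap frequencies in which neither component binds at any atom number, while the mixture attains the full binding energy of the bulk liquids.

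---

A bound cluster is not necessarily a piece of bulk matter. Atomic nuclei are bound, but Coulomb repulsion splits them beyond a certain size. A neutral ionic crystal, in contrast, can grow indefinitely, and its cohesive energy is proportional to the number of ions [1]. Calculations at a few fixed sizes cannot tell these two behaviors apart.

The distinction matters for dipolar quantum droplets [2]. A trap along the dipole axis limits their length, so that a large condensate divides into several droplets [3]. These repel one another, and the droplet crystals realized with magnetic atoms rely on a transversal trap [4].

Dipolar mixtures [5,6] offer a way around this repulsion. Arazo *et al.* [7] found numerically that an antiparallel dipolar mixture (ADM) of about $10^5$ atoms forms droplet crystals and stripe patterns with axial confinement alone, and they proposed that such crystals could be large. Patterns in confined ADMs have since been studied further [8]. Self-binding has also been found numerically in antiparallel bilayers [9] and in dressed polar molecules [10]. Rigorous existence results are available for a single component in free space [11,12], where the proof of Ref. [11] joins distant fragments head to tail. An axial trap forbids that arrangement. To our knowledge, it has remained open whether a large ADM stays in one piece, and whether its cohesive energy is extensive.

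In this Letter, we settle the first question for symmetric balanced mixtures, and the second for general mixtures in two asymptotic regimes. All results concern the functional used in Ref. [7], without dimensional reduction. The proofs are given in the Supplementary Information.

***Model.—*** We set $\hbar$ and the common atomic mass to one, and write $\mathbf r=(\boldsymbol\rho,z)$, $n_\sigma=|\psi_\sigma|^2$ and $m=n_1-n_2$. The dipoles are equal and opposite, and point along $z$. Measured from the energy of a gas spread over the plane, the extended Gross-Pitaevskii energy [5,7] can be regrouped as

$$
\mathcal E=\sum_\sigma\langle\psi_\sigma,H_0\psi_\sigma\rangle+G\,D[m]+\int w(n_1,n_2)\,d^3r, \tag{1}
$$

$$
H_0=\tfrac12(-\nabla^2+\omega^2z^2-\omega)\ge0,\qquad D[m]=\int\frac{d^3k}{(2\pi)^3}\frac{k_z^2}{k^2}|\hat m|^2,
$$

$$
w=-b_1n_1^2-b_2n_2^2+b_{12}n_1n_2+W(n_1,n_2).
$$

Here $G=6\pi a_{\rm dd}$, $b_\sigma=2\pi a_{\rm dd}\epsilon_\sigma$ and $b_{12}=4\pi(a_{\rm dd}+a_{12})$, with $a_{\rm dd}$ the dipolar length and $\epsilon_\sigma=1-a_{\sigma\sigma}/a_{\rm dd}$. We assume $0\le a_{\sigma\sigma}<a_{\rm dd}$.

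The Lee-Huang-Yang term is $W=\frac{4}{15\pi^2}\int_0^\pi d\theta\sin\theta\,{\rm tr}(\mathsf A_\theta)_+^{5/2}$. The matrix $\mathsf A_\theta$ has entries $4\pi[a_{\sigma\sigma'}\pm a_{\rm dd}(3\cos^2\theta-1)]\sqrt{n_\sigma n_{\sigma'}}$, with the upper sign on the diagonal. Taking the positive part amounts to the usual omission of the imaginary part.

The function $W$ is homogeneous of degree $5/2$. It is $C^1$, because the integrand is a $C^1$ function of the trace and discriminant of $\mathsf A_\theta$, which are polynomials in the densities. For a convex function $f$, ${\rm tr}f(\mathsf A)\ge\sum_\sigma f(\mathsf A_{\sigma\sigma})$, and hence

$$
W\ge\gamma_1n_1^{5/2}+\gamma_2n_2^{5/2},\qquad\gamma_\sigma>0, \tag{2}
$$

with equality when $n_1n_2=0$.

In free space, component $\sigma$ forms a liquid with density $\bar n_\sigma=(2b_\sigma/3\gamma_\sigma)^2$ and binding energy per atom $B_\sigma=b_\sigma\bar n_\sigma/3$. Note that $G\bar n_\sigma=9B_\sigma/\epsilon_\sigma$. We omit the index when it plays no role.

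Let $E(N_1,N_2)$ be the infimum of $\mathcal E$ at given populations. Spreading atoms out, or moving two clouds apart, shows that $E$ is nonpositive and subadditive, and hence nonincreasing in each argument. Therefore

$$
e(x)=\lim_{N\to\infty}\frac{E(xN,(1-x)N)}N=\inf_N\frac{E(xN,(1-x)N)}N
$$

exists and is convex in $x$. The cohesive energy per atom is

$$
\Delta(x)=x\,e(1)+(1-x)\,e(0)-e(x).
$$

This is the work needed to separate the two components, when each is then allowed to adopt its best possible arrangement.

***Self-bound ground states.—*** Negative energy does not ensure that a ground state exists. A sequence of states whose energy approaches $E$ may break into receding *fragments*, and some of its atoms may *evaporate* by spreading to zero density. We call a fragment *neutral* if its two populations are equal.

**Theorem 1.** *Let $E_N=E(N/2,N/2)$, and let $a_{12}$ be arbitrary.*

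*(a) If $E_N<\min\{E(N/2,0),E(0,N/2)\}$, then a minimizing sequence loses no atoms by evaporation, and all its fragments are neutral.*

*(b) If $a_{11}=a_{22}$ and $E_N<0$, there is exactly one fragment. A ground state exists and decays exponentially in the plane. Every division of the atoms into two nonempty groups costs energy:*

$$
E_N<E(N_1',N_2')+E(N/2-N_1',\,N/2-N_2'). \tag{3}
$$

*(c) If $a_{11}=a_{22}$ and $\omega\le0.157\sqrt\epsilon\,B$, then $E_N<0$ for all sufficiently large $N$.*

In the symmetric case, Eq. (3) gives $E_{2N}<2E_N$ whenever $E_N<0$. No finite cluster therefore reaches the optimal energy per atom, and there is no maximal size. For dysprosium with $a_{11}=a_{22}=50\,a_0$ one has $B/h\approx10$ kHz, and part (c) covers trap frequencies up to about $1.2$ kHz.

Fragments with opposite net moments attract as $1/R^3$ at distance $R$. Neutral fragments are the difficult case, since their multipoles might repel or vanish. In a symmetric mixture, exchanging the components of one fragment reverses the sign of the dipolar coupling at no cost. One of the two choices is then not repulsive, and tunneling supplies a strict gain. This combines ideas used for van der Waals binding [13] and for nonlinear Schrödinger systems [14].

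Part (a) also bears on the partial evaporation reported in Ref. [7], where atoms crossing a fixed radius were counted as lost. Under its hypothesis, no atoms are lost at the true energy minimum. This suggests that those atoms belong to a weakly bound halo.

***Self-bound droplet crystals.—*** For general $a_{11}$ and $a_{22}$, we construct a triangular lattice of needles of component 1, each in a sheath of component 2. Its lattice constant is proportional to $\epsilon_1^{1/4}a_z$, with $a_z=\omega^{-1/2}$. This is the dependence on $a_z$ seen in Ref. [7].

**Proposition.** *Let $\vartheta=(\omega/B_1\sqrt{\epsilon_1})^{1/2}$. There is a constant $C$, depending only on upper and lower bounds for $\bar n_1/\bar n_2$ and $B_1/B_2$, such that for $\vartheta\le1/C$ every finite piece of this lattice is neutral and satisfies*

$$
\mathcal E/N\le-\tfrac12(B_1+B_2)+CB_1\vartheta. \tag{4}
$$

The bound holds for every $a_{12}$, and for pieces of any size and shape.

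***Cohesive energy.—*** An unsheathed needle has a long-range stray field, whose energy contains the logarithm of its aspect ratio. The sheath removes this logarithm. The next theorem shows that no arrangement of a single component can do the same.

**Theorem 2.** *Fix the scattering lengths, with $a_{12}\ge-a_{\rm dd}$. As $\omega\to0$, uniformly in $x\in[0,1]$,*

$$
e(x)=-xB_1-(1-x)B_2+(2x-1)_+\delta_1+(1-2x)_+\delta_2+o(\delta_1), \tag{5}
$$

$$
\Delta(x)=\min(x,1-x)\,(\delta_1+\delta_2)+o(\delta_1), \tag{6}
$$

*where*

$$
\delta_\sigma=\alpha\sqrt{B_\sigma\omega}\left[\frac{\ln(B_\sigma/\omega)}{\epsilon_\sigma}\right]^{1/4},\qquad\alpha=K\left[\frac{9(1+\sqrt3)}{35\sqrt2}\right]^{1/2},
$$

$$
K=\inf_{f\ge0}\frac{\int(\sqrt f+f'^2+z^2f)\,dz}{\int f\,dz}. \tag{7}
$$

*One has $4/\sqrt3\le K\le\sqrt{40/7}$, and hence $1.62<\alpha<1.69$.*

To leading order, each pair of opposite atoms contributes $\delta_1+\delta_2$, whatever the value of $a_{12}$, and excess atoms contribute nothing. The mixture thus has a preferred 1:1 stoichiometry, as a salt does. At $x=1/2$, the crystal of Eq. (4) attains the leading term.

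The logarithm is known from isolated magnetic domains [15]. Here we need a sharp lower bound that holds for any number of domains of both signs. We obtain it by averaging over vertical columns, adapting a decomposition of the Coulomb kernel due to Fefferman and de la Llave [16].

***Crystal sublimation.—*** If $\psi(\mathbf r)$ has negative energy at frequency $\omega$, then $\psi(t\mathbf r)$, with $t<1$, has negative energy at $t^2\omega$. Indeed, the first term of Eq. (1) is nonnegative and acquires a relative factor $t^2$. There is hence a sharp frequency $\omega^{\rm cr}\le\infty$ such that $e(1/2)<0$ below it, and $E_N=0$ for all $N$ above it. Let $\omega_\sigma^{\rm cr}$ be the corresponding frequency for component $\sigma$ alone.

**Theorem 3.** *Let $\epsilon=\epsilon_1\to0$, with $\epsilon_2/\epsilon_1$ bounded above and below, and let $B=B_1$. There are constants $c,C>0$ such that, for small $\epsilon$ and every $a_{12}$,*

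$$
\omega_\sigma^{\rm cr}\le CB\sqrt{\epsilon/\ln(1/\epsilon)},\qquad\omega^{\rm cr}\ge cB\sqrt\epsilon. \tag{8}
$$

*In the window $B\sqrt{\epsilon/\ln(1/\epsilon)}\ll\omega\ll B\sqrt\epsilon$, neither component is bound at any atom number, while $\Delta(1/2)\ge(1-o(1))(B_1+B_2)/2$.*

The ratio $\omega^{\rm cr}/\omega_\sigma^{\rm cr}$ therefore diverges. Inside the window, binding requires both components. The cohesive energy then approaches the largest value allowed for $a_{12}\ge-a_{\rm dd}$, since in that case $e(1/2)\ge-(B_1+B_2)/2$.

***Summary and Outlook.—*** Within extended Gross-Pitaevskii theory, self-binding of ADMs persists to unlimited size. Symmetric balanced mixtures stay in one piece throughout the bound phase. General mixtures have an extensive cohesive energy in weak traps, and they can bind where neither component does.

Three limitations remain. We do not prove that the ground state is periodic or has a positive limiting areal density, and Eq. (4) does not distinguish between packings of the cells. For $a_{11}\ne a_{22}$, fission into neutral fragments is not excluded. Finally, Theorems 2 and 3 rely on large logarithms, so they should not be read as accurate predictions for present experiments.

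## References

1. C. Kittel, *Introduction to Solid State Physics*, 8th ed. (Wiley, 2004).
2. L. Chomaz *et al.*, Rep. Prog. Phys. **86**, 026401 (2023).
3. D. Baillie and P. B. Blakie, arXiv:1712.08610.
4. M. A. Norcia *et al.*, Nature **596**, 357 (2021).
5. R. N. Bisset, L. A. Peña Ardila, and L. Santos, Phys. Rev. Lett. **126**, 025301 (2021); J. C. Smith, D. Baillie, and P. B. Blakie, *ibid.* **126**, 025302 (2021).
6. T. Bland *et al.*, Phys. Rev. A **106**, 053322 (2022).
7. M. Arazo, A. Gallemí, M. Guilleumas, R. Mayol, and L. Santos, Phys. Rev. Research **5**, 043038 (2023); arXiv:2303.02087.
8. *Excitations and phase ordering of the spin-stripe phase of a binary dipolar condensate*, arXiv:2312.12695; *Polarization-controlled pattern formation in antiparallel dipolar binary condensates*, arXiv:2511.02516.
9. M. Hebenstreit, M. Rader, and R. E. Zillich, arXiv:1501.02091.
10. M. Ciardi, K. R. Pedersen, T. Langen, and T. Pohl, Phys. Rev. Lett. **135**, 153401 (2025).
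11. A. Triay, arXiv:1904.10672.
12. Y. Luo and A. Stylianou, arXiv:1902.05591.
13. E. H. Lieb and W. E. Thirring, Phys. Rev. A **34**, 40 (1986).
14. D. Gontier, M. Lewin, and F. Q. Nazar, arXiv:2002.04963.
15. H. Knüpfer and F. Nolte, SIAM J. Math. Anal. **50**, 5857 (2018); H. Knüpfer and D. Stantejsky, arXiv:2201.02384.
16. C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986).
17. P. Gérard, ESAIM Control Optim. Calc. Var. **3**, 213 (1998); T. Hmidi and S. Keraani, Int. Math. Res. Not. **2005**, 2815.
18. E. H. Lieb, Rev. Mod. Phys. **53**, 603 (1981).
19. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).
20. R. Choksi, R. V. Kohn, and F. Otto, Commun. Math. Phys. **201**, 61 (1999).
21. L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).

## Supplementary Information

Below, $c$ and $C$ denote positive constants that may change from line to line. We write $\mathcal P$ for the Fourier multiplier $k_z^2/k^2$, and $D(m,m')=\int m\,\mathcal Pm'$. We also use

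$$
U(n)=-bn^2+\gamma n^{5/2}+Bn=Bn(1-s)^2(1+2s)\ge0,\qquad s=\sqrt{n/\bar n}.
$$

### Fragments and evaporation

Since $D\ge0$ and $w\ge-C(n_1+n_2)$, a minimizing sequence $\psi^k$ for $E_N$ is bounded in $H^1$, and $z\psi^k$ is bounded in $L^2$. Taking moduli, we may assume $\psi^k_\sigma\ge0$.

We use the profile decomposition of bounded sequences in $H^1$ [17]. Along a subsequence, there are at most countably many nonzero pairs $u^j=(u_1^j,u_2^j)\ge0$, and shifts with $|\mathbf r_k^i-\mathbf r_k^j|\to\infty$ for $i\ne j$, such that

$$
\psi^k-\sum_{j\le J}u^j(\cdot-\mathbf r_k^j)\to0\quad\text{in }L^4\cap L^5
$$

as $k\to\infty$ and then $J\to\infty$. The $u^j$ are the fragments.

The bound on $z\psi^k$ allows us to take the shifts in the plane, so they commute with $H_0$. The populations and $\langle H_0\rangle$ then split into sums over $j$ plus nonnegative remainders. The interaction energy is uniformly continuous on bounded sets of $L^4\cap L^5$, and its cross terms between different fragments tend to zero. Hence $E_N\ge\sum_j\mathcal E[u^j]$, and the evaporated populations $N_\sigma^{\rm ev}=N/2-\sum_jN_\sigma^j$ are nonnegative.

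For every finite set $\mathcal J$ of fragments,

$$
E(P_1,P_2)\ge\sum_{j\in\mathcal J}\mathcal E[u^j]\quad\text{if}\quad P_\sigma\le N_\sigma^{\rm ev}+\sum_{j\in\mathcal J}N_\sigma^j. \tag{S1}
$$

Indeed, subadditivity and monotonicity give $E_N\le E(P_1,P_2)+\sum_{j\notin\mathcal J}\mathcal E[u^j]$.

In particular, each fragment $u$ is a minimizer for its own populations. Its nonzero components solve

$$
(H_0+V_\sigma)u_\sigma=\mu_\sigma u_\sigma,\qquad V_\sigma=\partial_\sigma w\pm2G\,\mathcal Pm.
$$

By Eq. (S1), removing atoms cannot lower the energy, so $\mu_\sigma\le0$. Sobolev's inequality gives $V_\sigma\in L^2(\mathbb R^3)$, and hence $u_\sigma\in{\rm Dom}(H_0)\subset H^2$. Then $n_\sigma\in H^2$ and $\hat m\in L^1$. It follows that $u_\sigma$, $\mathcal Pm$ and $V_\sigma$ are continuous and vanish at infinity. Harnack's inequality gives $u_\sigma>0$.

**Lemma 1.** *Every nonzero component of a fragment has $\mu_\sigma<0$.*

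*Proof.* Suppose $\mu_\sigma=0$. As in Thomas-Fermi-von Weizsäcker theory [18], we show that a positive solution at threshold cannot be normalized.

Let $\phi_0(z)$ be the oscillator ground state. Let $\chi_R=\chi(\boldsymbol\rho/R)$, where $\chi$ is a smooth compactly supported cutoff equal to one on the unit disk, and set $f=\chi_R\phi_0$. The ground-state representation gives

$$
\tfrac12\int\phi_0^2\left|\nabla\chi_R-\chi_R\nabla\ln\frac{u_\sigma}{\phi_0}\right|^2\le\langle f,(H_0+V_\sigma)f\rangle=\tfrac12\int|\nabla\chi|^2d^2\rho+\int f^2V_\sigma.
$$

The right side is bounded uniformly in $R$. First, $|\partial_\sigma w|\le C(n_1+n_2)$ is integrable. Second, $|\int f^2\mathcal Pm|\le C\|m\|_1\|\widehat{f^2}\|_1$, and the last norm does not depend on $R$.

Letting $R\to\infty$, we obtain $\int_{|z|<1}|\nabla_\perp\ln u_\sigma|^2<\infty$. Let $g(\rho)$ be the mean of $\ln u_\sigma$ over the cylinder of radius $\rho$ with $|z|<1$. Then $\int g'^2\rho\,d\rho<\infty$, and Cauchy-Schwarz gives $g\ge-C(1+\sqrt{\ln\rho})$ for $\rho\ge1$. By Jensen's inequality, $\int u_\sigma^2\ge c\int_1^\infty e^{2g}\rho\,d\rho=\infty$, a contradiction. ∎

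Together with Eq. (S1), this has two consequences:

- If some fragment contains component $\sigma$, then $N_\sigma^{\rm ev}=0$. Otherwise, absorbing atoms would lower its energy.
- Two fragments containing $\sigma$ have the same $\mu_\sigma$. Otherwise, a transfer of atoms would lower their total energy.

Finally, for $\kappa'<\sqrt{2|\mu_\sigma|}<\kappa''$,

$$
e^{\kappa'\rho}u_\sigma\in L^2\cap L^\infty,\qquad u_\sigma\ge c\,e^{-\kappa''\rho}\ \text{ for }|z|\le1. \tag{S2}
$$

The $L^2$ bound is Agmon's estimate [19], which applies because $H_0\ge0$ and $V_\sigma\to0$. The pointwise upper bound then follows from $\nabla^2u_\sigma\ge-Cu_\sigma$.

For the lower bound, let $\zeta(z)$ be the Dirichlet ground state of the oscillator on $|z|<Z$. For large $Z$ and $R_1$, the function $\zeta e^{-\kappa''\rho}$ is a subsolution in the region $\rho>R_1$, $|z|<Z$. There $H_0+V_\sigma-\mu_\sigma\ge|\mu_\sigma|/2$, so the maximum principle applies.

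### Binding of two fragments

Take two fragments $u$ and $v$, and translate $v$ by a large distance $R$ in the plane. Let $\kappa$ be the smallest value of $\sqrt{2|\mu_\sigma|}$ among their nonzero components, and let $\kappa'<\kappa$. Define

$$
p_\sigma=\max(u_\sigma,v_\sigma),\quad q_\sigma=\min(u_\sigma,v_\sigma),\quad S_\sigma=\int q_\sigma^2,\quad S=S_1+S_2.
$$

Then $p_\sigma^2=u_\sigma^2+v_\sigma^2-q_\sigma^2$. We compare $\mathcal E[p]$ with $\mathcal E[u]+\mathcal E[v]$ term by term, writing $n^u=u_1^2+u_2^2$ and similarly for $v$.

*One-body term.* It changes by $-\sum_\sigma\langle q_\sigma,H_0q_\sigma\rangle\le0$.

*Local term.* For bounded densities, $|\nabla w|\le C(n_1+n_2)$. Expanding around the larger of the two densities bounds the change by $C\int n^un^v$. By Eq. (S2), this is $O(e^{-2\kappa'R})$.

*Dipolar term.* With $m^q=q_1^2-q_2^2$, the change in $D$ is

$$
2D(m^u,m^v)-2\int m^q\,\mathcal P(m^u+m^v)+D[m^q].
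$$

The last term is at most $C\int n^un^v$. For any $\eta>0$, the functions $|\mathcal Pm^u|$ and $|\mathcal Pm^v|$ are below $\eta$ outside fixed balls around the two fragments. Inside those balls, $q_\sigma\le Ce^{-\kappa'R}$. The middle term is thus at most $4\eta S+C_\eta e^{-2\kappa'R}$.

The state $p$ lacks $S_\sigma$ atoms of component $\sigma$. We restore them by multiplying $p_\sigma$ by a constant. As $R\to\infty$, the energy change per added atom tends to the common value $\mu_\sigma\le-\kappa^2/2$. Choosing $\eta$ small, we find for large $R$

$$
E(\mathbf N^u+\mathbf N^v)\le\mathcal E[u]+\mathcal E[v]+2G\,D(m^u,m^v)-\frac{\kappa^2}4S+Ce^{-2\kappa'R}, \tag{S3}
$$

where $\mathbf N^u$ and $\mathbf N^v$ are the pairs of populations.

*Proof of Theorem 1(a).* Both components occur in fragments. If, say, component 2 did not, we would have $E_N\ge E(N/2,0)$, contrary to the hypothesis. Hence nothing evaporates, and the net moments $M^j=N_1^j-N_2^j$ sum to zero.

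Away from the origin, the kernel of $\mathcal P$ is $(1-3\cos^2\theta)/4\pi r^3$. The parts of $u$ and $v$ at in-plane distance more than $R/3$ from their centers are exponentially small. Dominated convergence for the remaining parts gives

$$
D(m^u,m^v)=\frac{M^uM^v+o(1)}{4\pi R^3}.
$$

If $M^uM^v<0$, Eq. (S3) contradicts Eq. (S1). No two moments have opposite signs, so all of them vanish. ∎

*Proof of Theorem 1(b).* Symmetry gives $E_N\le2E(N/2,0)$. Together with $E_N<0$, this implies the hypothesis of (a). Suppose there are two fragments $u$ and $v$, which must be neutral.

The exchanged state $\bar v=(v_2,v_1)$ has the same energy and populations as $v$. The transfer argument applies to both pairs $(u,v)$ and $(u,\bar v)$, so all four chemical potentials equal $-\kappa^2/2$. Applying Eq. (S2) on a unit ball midway between the fragments gives $S\ge ce^{-\kappa''R}$ for either pair. We choose $\kappa'<\kappa<\kappa''<2\kappa'$.

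Since $m^{\bar v}=-m^v$, for each $R$ one of the two pairs has $D(m^u,m^v)\le0$. For large $R$, Eq. (S3) again contradicts Eq. (S1).

There is thus a single fragment, which contains all the atoms and is a ground state. Equality in Eq. (3) would produce a minimizing sequence made of two receding parts, which we have just excluded. ∎

### Stripe and droplet crystals

*Proof of Theorem 1(c).* Take $\psi_{1,2}=\psi_0(\pm\sin k\rho_1)_+\,e^{-z^2/2l^2}$, where $\rho_1$ is an in-plane coordinate, and cut it off smoothly outside a large centered square. The populations are equal. As the square grows, the energy per atom tends to that of the periodic state.

Set $k^2l^2=21/\epsilon$. Optimizing $l$ gives a one-body energy per atom

$$
\tfrac\omega2\left(\sqrt{1+2k^2l^2}-1\right)\le\omega\sqrt{21/2\epsilon}.
$$

All harmonics of $m$ have in-plane wave number at least $k$. With $n=n_1+n_2$ and $G=3b/\epsilon$, this gives

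$$
GD\le\frac G{k^2}\int(\partial_zm)^2=\frac G{k^2l^2}\int n^2=\frac b7\int n^2.
$$

The components do not overlap. Optimizing $\psi_0$, the interaction energy per atom is therefore at most

$$
-\left(\tfrac67\right)^3B\,\frac{(\int n^2)^3}{\int n\,(\int n^{5/2})^2}=-\left(\tfrac67\right)^3B\cdot\frac5{2^{5/2}}\cdot\frac{6075\pi^2}{65536}<-0.509\,B.
$$

The sum is negative for $\omega\le0.157\sqrt\epsilon B$. ∎

*Proof of the Proposition.* We omit the index 1 on $B$, $\bar n$ and $\epsilon$. Divide a unit hexagon into a concentric hexagonal core and the surrounding sheath. Let $f_1$ and $f_2$ equal one in the core and the sheath, respectively, and fall linearly to zero over layers of width $\vartheta$ inside their boundaries. Choose the size of the core so that $\bar n_1\int f_1^2=\bar n_2\int f_2^2$. One cell is

$$
\psi_\sigma=\sqrt{\bar n_\sigma}\,f_\sigma\!\left(\frac{\boldsymbol\rho}{R(z)}\right),\qquad R(z)=R_0\left(1-\frac{|z|}L\right)_+,
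$$

$$
R_0=\frac1{\vartheta\sqrt B}=\epsilon^{1/4}a_z,\qquad L=\frac{R_0}{\sqrt{\epsilon\vartheta}}\ge R_0.
$$

It is neutral and contains of order $\bar nR_0^2L$ atoms. Translates of its prism tile the layer $|z|<L$.

The components do not overlap, so $w=\sum_\sigma(U_\sigma-B_\sigma n_\sigma)$. Per atom, the kinetic energy is at most $C/\vartheta R_0^2$, the terms $U_\sigma$ contribute at most $CB\vartheta$, and the trap at most $C\omega^2L^2$. Each of these is $O(B\vartheta)$.

For the dipolar term we use a device from domain theory [20]: if $\partial_zm+\nabla_\perp\cdot\mathbf j=0$, then $D[m]\le\int|\mathbf j|^2$, as is immediate in Fourier space.

Here $m=m_0(\mathbf y)$ with $\mathbf y=\boldsymbol\rho/R(z)$ and $\int m_0=0$. The Neumann problem on the hexagon provides a field $\mathbf Y$, supported in the hexagon, with $\nabla\cdot\mathbf Y=m_0$ in the whole plane and $\|\mathbf Y\|_2\le C\bar n$. The field

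$$
\mathbf j=R'(z)\,[\mathbf y\,m_0(\mathbf y)-2\mathbf Y(\mathbf y)]
$$

satisfies the constraint and vanishes outside the cell. The bound on $D$ is therefore additive over any set of cells. Per atom, it contributes at most $CG\bar nR_0^2/L^2=O(B\vartheta)$. ∎

### Averaging over columns

For a disk $\Omega$ of radius $\ell$ and center $\boldsymbol\rho_0$, let $\lambda_\Omega(z)=\int_\Omega m\,d^2\rho$. Given $\ell_0<\ell_1$, define

$$
\langle\,\cdot\,\rangle=\frac1{\ln(\ell_1/\ell_0)}\int_{\ell_0}^{\ell_1}\frac{d\ell}\ell\int\frac{d^2\rho_0}{\pi\ell^2}\,(\,\cdot\,),
$$

so that $\langle\int_\Omega f\rangle=\int f$. Define also

$$
F_h[\lambda]=\int\frac{dk}{2\pi}\frac{k^2|\hat\lambda|^2}{1+h^2k^2}=\min_\nu\int\left[\nu'^2+h^{-2}(\lambda-\nu)^2\right]dz.
$$

The minimizer is $\nu=\lambda*(e^{-|z|/h}/2h)$. The second expression shows that $F_h[\lambda_+]\le F_h[\lambda]$.

**Lemma 2.** *With $h=\ell_1/2$,*

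$$
D[m]\ge\frac{\ln(\ell_1/\ell_0)}{2\pi}\,\langle F_h[\lambda_\Omega]\rangle. \tag{S4}
$$

*Proof.* By Plancherel's theorem, the right side is the quadratic form of $m$ with multiplier

$$
\Sigma\,\frac{k_z^2}{1+h^2k_z^2},\qquad\Sigma=\frac2{k_\perp^2}\int_{k_\perp\ell_0}^{k_\perp\ell_1}J_1(t)^2\,\frac{dt}t.
$$

The relations $\int_0^\infty J_1^2\,dt/t=1/2$ and $|J_1(t)|\le t/2$ give $\Sigma\le\min(k_\perp^{-2},h^2)$. Hence $\Sigma k^2\le1+h^2k_z^2$, and the multiplier is at most $k_z^2/k^2$. ∎

**Lemma 3.** *Let $I[f]=\int[\min(\sqrt f,Vf)+z^2f]\,dz+F_h[f]$. As $V\to\infty$ and $h\to0$, one has $I[f]\ge(K-o(1))\int f$, uniformly in $f\ge0$.*

*Proof.* Fix $\eta\in(0,1)$. Let $\nu\ge0$ be the minimizer in $F_h[f]$, and set

$$
d=\eta^3/4,\qquad g=(\nu-d)_+,\qquad Y=\min(\sqrt f,Vf)+h^{-2}(f-\nu)^2.
$$

For $V$ and $1/h$ large enough, depending only on $\eta$, we claim that pointwise

$$
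\sqrt g\le(1+\eta)Y,\qquad f\le(1+\eta)g+\eta Y.
$$

For the first inequality we may assume $\nu>d$. If $f\ge\nu/(1+\eta)$, then $f\ge d/2$, so the minimum in $Y$ equals $\sqrt f$, which suffices. Otherwise $(\nu-f)^2\ge(\eta/2)^2d^{3/2}\sqrt\nu$, and the second term of $Y$ suffices.

For the second inequality, $f\le\eta^2$ implies $\min(\sqrt f,Vf)\ge f/\eta$. If $f>\eta^2$ and $f>(1+\eta)g$, then $f-\nu\ge\eta f/4$, so $Y\ge\eta^4f/16h^2\ge f/\eta$.

Now $|g'|\le|\nu'|$ and $\int z^2g\le\int z^2\nu=\int z^2f+2h^2\int f$. Using $g$ in Eq. (7) gives

$$
K\!\int g\le(1+\eta)I+2h^2\!\int f,\qquad\int f\le(1+\eta)\!\int g+\eta I.
$$

Since $\eta$ is arbitrary, the claim follows. ∎

### Cohesive energy in a weak trap

We take $x\ge1/2$, the other case being analogous, and omit the index 1 on the parameters. The surface tension of liquid 1 is

$$
\tau=\int_0^{\sqrt{\bar n}}\sqrt{2U(t^2)}\,dt=\tfrac{3(1+\sqrt3)}{35}\,\bar n\sqrt{2B}.
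$$

Define

$$
A=2\tau\sqrt{\frac\pi{\bar n}},\quad\beta=\frac G{8\pi}\ln\frac1\omega,\quad\hat\delta=\left(\frac{A^2\beta\omega^2}2\right)^{1/4},\quad\Lambda=\frac{A^2}{\hat\delta^2},\quad L=\frac{\sqrt{2\hat\delta}}\omega.
$$

For $\lambda(z)=\Lambda f(z/L)$, these choices give

$$
\int\left[A\sqrt\lambda+\beta\lambda'^2+\tfrac12\omega^2z^2\lambda\right]dz=\hat\delta\Lambda L\int\left[\sqrt f+f'^2+z^2f\right]dz. \tag{S5}
$$

Using $G\bar n=9B/\epsilon$, one finds $K\hat\delta=(1+o(1))\delta_1$. Note that $\omega^{1/2}=o(\hat\delta)$ and $\omega^{-3/4}=o(L)$.

*Lower bound.* By Eq. (2) and $b_{12}\ge0$, every state satisfies

$$
\mathcal E+B_1N_1+B_2N_2+\tfrac12\omega N\ge\int\left[\mathfrak e+\tfrac12\omega^2z^2n_1\right]+GD[m],
$$

where $\mathfrak e=\frac12|\nabla_\perp\psi_1|^2+U(n_1)$. Following Modica [21], let

$$
\Phi=\int_0^{\min(|\psi_1|,\sqrt{\bar n})}\sqrt{2U(t^2)}\,dt.
$$

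Then $|\nabla_\perp\Phi|\le\mathfrak e$ and $\Phi\le Cn_1$. For each $\eta>0$ we also have

$$
n_1\le(1+\eta)\,\bar n\,\Phi^2/\tau^2+C_\eta U(n_1).
$$

The first term suffices near $n_1=\bar n$, and the second suffices elsewhere.

At fixed $z$, set $T=\int_\Omega\mathfrak e+\oint_{\partial\Omega}\Phi$. The sharp planar Sobolev inequality, applied to $\Phi\mathbb 1_\Omega$, gives $2\sqrt\pi\|\Phi\|_{L^2(\Omega)}\le T$. With $\lambda=(\lambda_\Omega)_+$, we obtain

$$
\lambda\le\int_\Omega n_1\le(1+\eta)\frac{T^2}{A^2}+C_\eta T,\qquad\text{so}\qquad T\ge\min\left\{\frac{A\sqrt\lambda}{1+\eta},\frac\lambda{C_\eta'}\right\}.
$$

The added boundary term obeys $\langle\int dz\oint_{\partial\Omega}\Phi\rangle\le CN/\ell_0$.

Choose $\ell_0=\omega^{-1/2}$ and $\ell_1=\omega^{-3/4}$. Then Lemma 2 gives

$$
\mathcal E+B_1N_1+B_2N_2+CN\omega^{1/2}\ge\left\langle\int\left[\min\left\{\frac{A\sqrt\lambda}{1+\eta},\frac\lambda{C_\eta'}\right\}+\frac{\omega^2z^2\lambda}2\right]dz+\beta F_h[\lambda]\right\rangle.
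$$

After rescaling as in Eq. (S5), Lemma 3 applies with $V=1/(C_\eta'\hat\delta)\to\infty$ and smoothing length $h/L\to0$. The right side is therefore at least

$$
\frac{K-o(1)}{1+\eta}\,\hat\delta\left\langle\int\lambda\,dz\right\rangle\ge\frac{K-o(1)}{1+\eta}\,\hat\delta\,(N_1-N_2).
$$

All errors are uniform in the state and in the populations. Letting $\eta\to0$ after $\omega\to0$ proves the lower bound in Eq. (5).

*Upper bound.* At $x=1/2$, Eq. (4) suffices, since its error is $O(\omega^{1/2})$. By convexity of $e$, it remains to treat $x=1$.

By truncation and mollification, Eq. (7) is approached by smooth $f\ge0$ of compact support. For such $f$, $\sqrt f$ is Lipschitz. Define $R(z)$ by $\pi\bar nR^2=\Lambda f(z/L)$, let $R_*=\max R$, and set

$$
\psi_1=\sqrt{\bar n}\,s(R(z)-\rho).
$$

Here $s$ is a fixed Lipschitz wall profile that vanishes for negative arguments, increases to one over a finite distance, and has wall energy at most $\tau+\eta$.

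The kinetic and $U$ terms contribute at most $2\pi R(\tau+\eta)(1+R'^2)$ per unit length, and $R'=O(R_*/L)\to0$. The line density satisfies $\lambda=\pi\bar nR^2+O(R)$ and $\lambda'=2\pi\bar nR'(R+O(1))$.

The quantity $D^{1/2}$ is the norm of $\partial_zn_1$ with Fourier weight $1/k^2$. Write

$$
\partial_zn_1=\lambda'(z)\varphi(\boldsymbol\rho)+q,
$$

where $\varphi$ is the uniform unit charge on the disk of radius $R_*$. In each slice, $q$ is radial and neutral, and its charge within radius $\rho$ is at most $C\rho|R'|$. By $k^{-2}\le k_\perp^{-2}$ and Gauss's law, its squared norm is at most $CR_*^2\int R'^2=O(\Lambda^2/L)$.

For the first term we use

$$
\int\frac{d^2k_\perp}{(2\pi)^2}\frac{|\hat\varphi|^2}{k^2}\le\frac1{2\pi}\ln_+\frac1{R_*|k_z|}+C,\qquad|\widehat{\lambda'}|\le C\Lambda.
$$

Its squared norm is thus at most $\frac1{2\pi}\ln(L/R_*)\int\lambda'^2+O(\Lambda^2/L)$.

Since $\ln(L/R_*)=(\frac14+o(1))\ln(1/\omega)$, we obtain $GD\le(1+o(1))\beta\int\lambda'^2$. Equation (S5) then gives $e(1)\le-B+(K+o(1))\hat\delta$. This proves Eq. (5), and Eq. (6) follows by subtraction.

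*The constant $K$.* Optimizing the height and width of $f$ gives

$$
K=2\sqrt2\,\inf\Pi^{1/4},\qquad\Pi=\frac{(\int\sqrt f)^2\int f'^2\int z^2f}{(\int f)^4}.
$$

The choice $f=(1-z^2)_+^2$ has $\Pi=25/49$. Conversely, Cauchy-Schwarz and an integration by parts give

$$
\left(\int f\right)^2\le\int\sqrt f\int f^{3/2},\qquad\int f^{3/2}\le\tfrac32\left(\int f'^2\int z^2f\right)^{1/2},
$$

so that $\Pi\ge4/9$. This completes the proof of Theorem 2. ∎

### Sublimation of a single component

Measure energies in units of $B$, lengths in units of $B^{-1/2}$, and densities in units of $\bar n$. Up to a positive factor, the energy of one component is

$$
\langle s,H_0s\rangle+\int(2s^5-3s^4)+\frac9\epsilon D[s^2],\qquad s\ge0.
$$

Take $\omega<1$, and apply Lemma 2 with $\ell_0=1$ and $\ell_1=1/\omega$. We show that every column has nonnegative energy. Write $\lambda=\int_\Omega s^2$.

On a disk of radius at least one, the Gagliardo-Nirenberg inequality reads $\int_\Omega s^4\le C\lambda(\int_\Omega|\nabla_\perp s|^2+\lambda)$. We use it for small $\lambda$, and use $2s^5-3s^4\ge-s^2$ otherwise. This gives

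$$
\int_\Omega\left[\tfrac12|\nabla_\perp s|^2+2s^5-3s^4\right]\ge-C_1\min(\lambda,\lambda^2), \tag{S6}
$$

with a universal constant $C_1$.

Let $\mathcal N=\int\lambda$ and $Z^2=\int z^2\lambda/\mathcal N$. The axial part of $H_0$ contributes at least $\max\{0,\frac12(\omega^2Z^2-\omega)\mathcal N\}$ to the column. If $\omega^2Z^2\ge2C_1+1$, this already compensates Eq. (S6).

Otherwise $Z\le C/\omega$. We have $\mathcal N/2\le|\hat\lambda(k)|\le\mathcal N$ for $|k|\le1/Z$. At least one fifth of $\int|\hat\lambda|^2$ therefore lies in $|k|>1/2Z$, and

$$
F_h[\lambda]\ge\frac{\int\lambda^2}{5(4Z^2+h^2)}\ge c\,\omega^2\int\lambda^2.
$$

By Eq. (S4), the dipolar term compensates Eq. (S6) once $\omega^2\ln(1/\omega)\ge C_2\epsilon$, with $C_2$ universal.

For small $\epsilon$, this condition holds at $\omega^2=4C_2\epsilon/\ln(1/\epsilon)$. The energy is then nonnegative for every state and every atom number. By the dilation argument of the main text, the same holds at all larger $\omega$. This proves the first bound in Eq. (8).

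As $\epsilon\to0$, $\gamma_1$ and $\gamma_2$ tend to the same positive limit. The ratios $\bar n_1/\bar n_2$ and $B_1/B_2$ therefore stay bounded above and below, and Eq. (4) holds with a uniform constant. It gives $e(1/2)<0$ for $\omega\le cB\sqrt\epsilon$. Inside the window, $e(0)=e(1)=0$ and $\vartheta\to0$, so Eq. (4) also gives the stated bound on $\Delta(1/2)$. This proves Theorem 3. ∎
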